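# A direct proof of the unitarity theorem for minimal W-algebras in the Ramond sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac, Möseneder Frajria and Papi classified the unitary irreducible Ramond twisted highest weight modules over minimal $W$-algebras whose highest weight is not Ramond extremal. Their first proof assumed a conjecture on twisted quantum Hamiltonian reduction. Their second uses spectral flow from the Neveu–Schwarz sector, where it relies on Arakawa's irreducibility theorem. We give a short unconditional proof that uses none of these tools. A computation with Wick's theorem shows that the free field modules are irreducible in the required range, and unitarity follows by continuity.

## 1. The theorem

We use the setting of [KMP2]. Let $\mathfrak g$ be one of $psl(2|2)$, $spo(2|m)$ with $m\ge3$, $D(2,1;\frac mn)$ with $m,n\ge1$, $F(4)$ or $G(3)$. Its minimal grading is
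$$\mathfrak g=\mathbb Cf\oplus U\oplus(\mathbb Cx\oplus\mathfrak g^\natural)\oplus[e,U]\oplus\mathbb Ce,\qquad [e,f]=x,\quad (x|x)=\tfrac12 .$$
The space $U=\mathfrak g_{-1/2}$ is odd, of dimension $d=4-2h^\vee$. It carries the $\mathfrak g^\natural$-invariant symmetric form $\langle u,v\rangle=(e|[u,v])$.

A bar denotes the almost compact conjugation of $\mathfrak g$. The forms $\langle\cdot,\cdot\rangle$ on $U$ and $(\cdot|\cdot)$ on $\mathfrak g^\natural$ are positive definite on its fixed points. Thus $(\cdot|\cdot)$ is *negative* definite on real weights of $\mathfrak g^\natural$.

Let $\theta_i$ and $h_i^\vee$ be the highest roots and the usual dual Coxeter numbers of the simple ideals of $\mathfrak g^\natural$. Put
$$K=-(k+h^\vee),\qquad l_i=-\frac{2K}{(\theta_i|\theta_i)}-h_i^\vee,\qquad M_i=l_i-\chi_i,$$
where $\chi_i=-2$ for $spo(2|3)$ and $\chi_i=-1$ otherwise. We assume that $K>0$ and $M_i\in\mathbb Z_{\ge0}$. This holds throughout the unitary range of [KMP2].

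The universal minimal $W$-algebra $W=W^k_{\min}(\mathfrak g)$ is generated by $L$, $J^b$ $(b\in\mathfrak g^\natural)$ and $G^u$ $(u\in U)$. In a Ramond twisted module all their modes have integer indices. Write $J(bz^n)=J^b_n$ and $G(uz^n)=G^u_n$. The $J(y)$ represent the affinization of $\mathfrak g^\natural$ at levels $M_i$, and
$$[J(y),G(\varphi)]=G(y\varphi)\qquad\text{for } y\in\mathfrak g^\natural[z^{\pm1}],\ \varphi\in U[z^{\pm1}].$$
A module is *unitary* if it has an inner product for which adjoints are given by
$$L_n^\dagger=L_{-n},\qquad (J^b_n)^\dagger=-J^{\bar b}_{-n},\qquad (G^u_n)^\dagger=G^{\bar u}_{-n}.$$

Fix a bar-stable Cartan subalgebra $\mathfrak h$ of $\mathfrak g^\natural$ and a generic $h_0\in\mathfrak h$ with real eigenvalues. The signs of these eigenvalues give decompositions $\mathfrak g^\natural=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ and $U=U_-\oplus U_0\oplus U_+$. Put
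$$\hat{\mathfrak n}_\pm=\mathfrak n_\pm\oplus z^{\pm1}\mathfrak g^\natural[z^{\pm1}]_{\pm},\qquad E_\pm=U_\pm\oplus\bigoplus_{n>0}Uz^{\pm n},$$
where the second summand of $\hat{\mathfrak n}_\pm$ means $\bigoplus_{n>0}\mathfrak g^\natural z^{\pm n}$. Let $\rho$ and $\rho_R$ be the half-sums of the weights of $\mathfrak n_+$ and $U_+$, counted with multiplicity. Let $\eta_*$ be the weight of $U_0\oplus U_+$ that is smallest on $h_0$.

Call a vector *singular* if $J(\hat{\mathfrak n}_+)$ and $G(E_+)$ kill it. A *highest weight vector* of weight $(\nu,\ell)$ is an even or odd singular vector that has $\mathfrak h$-weight $\nu$ and $L_0$-eigenvalue $\ell$ and is killed by $L_n$ for $n>0$. Up to parity, all modules generated by such a vector have the same unique irreducible quotient $L(\nu,\ell)$.

Let $P_k^+$ be the set of dominant integral weights $\nu$ with $\nu(\theta_i^\vee)\le M_i$ for all $i$. Throughout, $\lambda=\nu-\rho_R$. A weight $\nu\in P_k^+$ is *not Ramond extremal* if
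$$\lambda\text{ is dominant integral and }\lambda(\theta_i^\vee)\le l_i\text{ for all }i.\tag{1}$$
Finally, put
$$\tau=(\lambda+\rho|\eta_*),\qquad A(k,\nu)=\frac{(k+1)^2-2(\lambda|\lambda+2\rho)-4\tau^2}{4K}+\frac d{16}.$$

**Theorem.**

**(a)** *If $L(\nu,\ell)$ is unitary, then $\nu\in P_k^+$ and $\ell\ge A(k,\nu)$. Equality holds if $\nu$ is Ramond extremal.*

**(b)** *If $\nu\in P_k^+$ is not Ramond extremal and $\ell\ge A(k,\nu)$, then $L(\nu,\ell)$ is unitary.*

The constant $A(k,\nu)$ agrees with that of [KMP2, (6.31)]. Both are the value of $\ell$ at which the norm (12) below vanishes.

## 2. Earlier proofs, and what is new

The bounds for the $N=4$ and $N=3$ superconformal algebras go back to Eguchi–Taormina [ET] and Miki [M]. The general theorem is due to Kac, Möseneder Frajria and Papi.

In [KMP2] they proved (a), and they proved (b) for $\ell\ge A(k,\nu)+\tau^2/K$ using free fields. The difficulty lies in the remaining interval of length $\tau^2/K$. There, [KMP2, Theorem 9.17] assumes a conjecture on the twisted reduction functor.

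The conjecture was removed in [KMP3], which gives the simplest complete proof I know of. It transports the Neveu–Schwarz theorem of [KMP1] by spectral flow, with an extra argument for $F(4)$. That theorem in turn needs the irreducibility of a family of modules over the affine superalgebra $\hat{\mathfrak g}$, their quantum Hamiltonian reduction, and Arakawa's theorem [A].

**What is new here is the proof, which rests on the identity in Proposition 2.** The identity gives the irreducibility needed for (b), and also the main norm computation for (a). We use no $\hat{\mathfrak g}$-modules, reduction of modules, spectral flow, Neveu–Schwarz results, or determinant or character formulas. No lemma of [KMP1, KMP2, KMP3] is used. Beyond the definitions and the calculus of free fields, there are two inputs:

- the explicit free field homomorphism [KW, Theorem 5.2], which the earlier proofs also use;
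- the fact that an irreducible highest weight module over an affine Lie algebra is unitary exactly when its highest weight is dominant integral [K, Theorem 11.7].

The free field modules, their unitarity for imaginary momentum (Fairlie's construction), and the use of continuity follow [KMP1, KMP2]. The operator $Q$ of Section 5 is modelled on the operator $\sum_{n>0}a_{-n}L_n$, which relates Virasoro singular vectors to the Calogero–Sutherland model [AMOS].

We do not treat the converse of (a) for Ramond extremal weights, which is not part of the theorem, or the massless character formulas of [KMP2].

## 3. The module $U$

The table lists the weights of $U$, the possible values of $\eta_*$, and some simple affine roots that we call *marked*.

| $\mathfrak g$ | $\mathfrak g^\natural$ | weights of $U$ | $\eta_*$ | marked roots |
|---|---|---|---|---|
| $psl(2\vert2)$ | $sl_2$ | $\pm\xi$, each twice | $\xi$ | $2\xi$ |
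| $spo(2\vert4)$, $D(2,1;\frac mn)$ | $so_4$ | $\pm\epsilon_1,\pm\epsilon_2$ | $\pm\epsilon_2$ | $\epsilon_1+\eta_*$, $\delta-\epsilon_1+\eta_*$ |
| $spo(2\vert2n)$, $n\ge3$ | $so_{2n}$ | $\pm\epsilon_i$ | $\pm\epsilon_n$ | $\epsilon_{n-1}+\eta_*$ |
| $F(4)$ | $so_7$ | $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)$ | $\pm\frac12(\epsilon_1-\epsilon_2-\epsilon_3)$ | $\epsilon_1-\epsilon_2$ for $+$; $\epsilon_3$ for $-$ |
| $spo(2\vert3)$ | $so_3$ | $0,\pm\epsilon_1$ | $0$ | $\epsilon_1$, $\delta-\epsilon_1$ |
| $spo(2\vert2n+1)$, $n\ge2$; $G(3)$ | $so_{2n+1}$; $G_2$ | $0$, short roots | $0$ | short simple root |

We read off three facts.

**(T1)** If $\eta\ne\eta_*$ is a weight of $U_+$, then $\eta+\eta_*$ and $\eta-\eta_*$ are positive roots. Such an $\eta$ exists except for $psl(2|2)$, where $2\eta_*$ is a positive root.

**(T2)** At levels $-\chi_i$, the affine Dynkin labels of $\rho_R$ are $1$ at the marked roots and $0$ elsewhere. So $\nu\in P_k^+$ is Ramond extremal exactly when its label at some marked root is $0$.

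**(T3)** If $\alpha$ is marked and $f_\alpha\in\hat{\mathfrak n}_-$ is a root vector for $-\alpha$, then $U_{-\eta_*}\subset f_\alpha E_+$. Indeed, $\alpha-\eta_*$ is a weight of $E_+$, and by $sl_2$-theory $f_\alpha$ maps that weight space onto $U_{-\eta_*}$.

Let $\{u_i\}$ and $\{t_s\}$ be bar-fixed orthonormal bases of $U$ and $\mathfrak g^\natural$. Write $\tilde u=[e,u]$. Invariance of $(\cdot|\cdot)$ gives
$$\begin{gathered}[u,v]=2\langle u,v\rangle f,\qquad [f,\tilde u]=\tfrac12u,\qquad (u|\tilde v)=-\langle u,v\rangle,\\ [u,\tilde v]=\langle u,v\rangle x+\sum_s\langle u,t_sv\rangle t_s .\end{gathered}\tag{2}$$
Define $T(u,v,u',v')=\sum_s\langle u,t_sv\rangle\langle u',t_sv'\rangle$.

**Lemma 1.** *There is a real alternating $4$-form $\omega$ on $U$ with*
$$T(u,v,u',v')=\omega(u,v,u',v')+\tfrac12\langle u,u'\rangle\langle v,v'\rangle-\tfrac12\langle u,v'\rangle\langle v,u'\rangle.\tag{3}$$
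*Moreover, $\sum_st_s^2=-\frac{d-1}2$ on $U$, and $(\eta|\eta)=-\frac12$ for every nonzero weight $\eta$ of $U$.*

*Proof.* Define $\omega$ by (3). It is skew in $u,v$ and in $u',v'$. Pair the Jacobi identity for $u,u',\tilde v'$ with $v$ and use (2). This gives
$$T(u,v,u',v')+T(u',v,u,v')=\langle u,u'\rangle\langle v,v'\rangle-\tfrac12\langle u,v\rangle\langle u',v'\rangle-\tfrac12\langle u,v'\rangle\langle v,u'\rangle .$$
So $\omega$ is also skew in $u,u'$, and hence alternating. Contracting $v$ with $u'$ in (3) gives $\sum_s t_s^2$. If $u\in U_\eta$ with $\eta\neq0$ and $\langle\bar u,u\rangle=1$, then $(\eta|\eta)=T(\bar u,u,\bar u,u)=-\frac12$. ∎

## 4. Free field modules

Take three commuting systems of fields:

- a boson $x$, with $[x_m,x_n]=-\frac K2m\,\delta_{m+n,0}$;
- currents of $\mathfrak g^\natural$ at levels $l_i$, with modes $B(y)$;
- fermions $\Phi_w$, for $w\in[e,U]$, with pairing $(f|[w,w'])$.

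Let $\Phi^i$ be dual to $\Phi_{\tilde u_i}$. By [KW, Theorem 5.2], the following formulas define a homomorphism from $W$ to the vertex algebra of these fields:
$$\begin{aligned}
J^b&\mapsto b+\tfrac12\sum_i:\!\Phi^i\Phi_{[\tilde u_i,b]}\!:,\\
G^u&\mapsto\sum_i:\![u,\tilde u_i]\Phi^i\!:-(k+1)\sum_i(u|\tilde u_i)\,\partial\Phi^i+\tfrac13\sum_{i,i'}:\!\Phi^i\Phi^{i'}\Phi_{[\tilde u_{i'},[\tilde u_i,u]]}\!:,\\
L&\mapsto-\tfrac1K\Big(:\!xx\!:+(k+1)\partial x+\tfrac12\sum_s:\!t_st_s\!:\Big)+\tfrac12\sum_i:\!(\partial\Phi^i)\Phi_{\tilde u_i}\!:.
\end{aligned}$$
Put $\psi^u=\sqrt{-2}\,\Phi_{\tilde u}$. By (2), $\Phi^i=\sqrt{-2}\,\psi^{u_i}$. The Ramond modes $\psi(uz^n)=\psi^u_n$ satisfy $\{\psi(\varphi),\psi(\varphi')\}=\oint\langle\varphi,\varphi'\rangle$. Here and below, $\oint$ means the constant term in $z$.

For any $\lambda\in\mathfrak h^*$ and $p\in\mathbb C$ we obtain a Ramond twisted $W$-module
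$$V_p=\mathcal H\otimes I_\lambda\otimes F.$$
Here $\mathcal H=\mathbb C[x_{-1},x_{-2},\dots]$, with $x_0=p+\frac{k+1}2$. The factor $I_\lambda$ is the irreducible module over the currents with highest weight vector $v_\lambda$. The factor $F\cong\bigwedge(E_-\oplus U_0)$ is the Fock space, whose vacuum $1$ is killed by $\psi(E_+)$. The underlying vector space and its grading by energy do not depend on $p$.

Introduce the series
$$\psi=\sum_{i,n}u_i\,\psi(u_iz^n)z^{-n},\qquad X=\sum_{n\ne0}x_nz^{-n},\qquad B_s=\sum_nB(t_sz^n)z^{-n}.$$
When a multilinear form is evaluated on $U$-valued operators, the operators are multiplied in the order written. Substituting (2) and (3) into the homomorphism gives
$$J(y)=B(y)+j(y),\qquad j(y)=\tfrac12\oint\langle\psi,y\psi\rangle,\qquad G(\varphi)=\sqrt{-2}\;\Gamma(\varphi),$$
where
$$\Gamma(\varphi)=\oint\Big\langle\varphi,\Big(X+p+(k+1)z\partial_z+\sum_sB_st_s\Big)\psi\Big\rangle+\tfrac13\oint\omega(\varphi,\psi,\psi,\psi).\tag{4}$$
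Only distinct, and hence anticommuting, components $\psi^{u_i}$ are multiplied in these formulas. So no ordering corrections arise.

On the fermionic vacuum, $j(\mathfrak h)$ acts by $\rho_R$ and the fermionic $L_0$ acts by $d/16$. No vector of $V_p$ has negative energy. At energy $0$, no vector has larger $h_0$-weight than $\Omega=1\otimes v_\lambda\otimes1$. Hence $\Omega$ is a highest weight vector of weight $(\nu,\ell(p))$, where
$$\ell(p)=A(k,\nu)+\frac{\tau^2-p^2}{K}.\tag{5}$$

Suppose that (1) holds. Then the energy spaces are finite-dimensional. The underlying space has an inner product, independent of $p$, with $\|\Omega\|=1$ and
$$x_n^*=-x_{-n}\ (n\neq0),\qquad B(bz^n)^*=-B(\bar bz^{-n}),\qquad \psi(uz^n)^*=\psi(\bar uz^{-n}).$$
For a polynomial $Y$ in the modes of $L,J,G$, write $Y_p$ for its action on $V_p$. Then
$$(Y_p)^*=(Y^\dagger)_{-\bar p}.\tag{6}$$
It suffices to check this on generators, and it is clear for $J$.

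For $G$, taking adjoints changes the sign of $\sqrt{-2}$, and of the $X$, $B$ and cubic terms in (4). The remaining term of $\Gamma(uz^n)$ is $(p-(k+1)n)\psi(uz^n)$, which transforms as required.

For $L_n$ with $n\ne0$, the term linear in the oscillators is $-K^{-1}(2p-(k+1)n)x_n$, which also transforms as required. The other terms are the usual quadratic ones. Finally, $\overline{\ell(p)}=\ell(-\bar p)$.

## 5. The identity

In this section $U_0=0$, while $\lambda$ and $p$ are arbitrary.

Choose a basis $\{\varphi_\iota\}$ of $E_+$ consisting of vectors $uz^n$ with $u$ a weight vector. Let $\{\varphi^\iota\}$ be the dual basis of $E_-$. Then $\psi=c+a$, with creation and annihilation parts
$$c=\sum_\iota\varphi_\iota\,\psi(\varphi^\iota),\qquad a=\sum_\iota\varphi^\iota\,\psi(\varphi_\iota).$$
We study the operator
$$Q=\sum_\iota\psi(\varphi^\iota)\,\Gamma(\varphi_\iota).$$
It kills every singular vector, and it is given by (4) with $c$ in place of $\varphi$. This sum and all sums below are finite on each vector, because the energy is bounded below.

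Let $P:V_p\to\mathcal H\otimes F$ take the coefficient of $v_\lambda$. Then
$$P\text{ is injective on the vectors killed by }J(\hat{\mathfrak n}_+).\tag{7}$$
Indeed, if $v$ is such a vector and $Pv=0$, then for all $y_i\in\hat{\mathfrak n}_+$,
$$PB(y_1)\cdots B(y_n)v=(-1)^nj(y_n)\cdots j(y_1)Pv=0.$$
Since $I_\lambda$ is irreducible, this forces $v=0$.

A *one-body operator* on $F=\bigwedge E_-$ is the derivation induced by an endomorphism of $E_-$. For example, $\oint\langle c,ya\rangle$ is induced by $\Pi y$, where $\Pi$ is the projection onto $E_-$ along $E_+$. We need the following operators.

- Write $r=\langle c,a\rangle=\sum_m r_mz^{-m}$. Then $r_m$ is induced by $\Pi z^m$, and $r_m^*=r_{-m}$. The operator $N=r_0$ counts particles.
- Let $D$ be the one-body operator that multiplies $uz^{-n}\in E_-$, for $u\in U_\eta$, by $Kn+(\lambda+\rho|\eta)$.
- On a monomial of $F$, let $\beta$ be the sum of the $\mathfrak h$-weights of its factors, and put
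$$Z=\tfrac14N^2+\tfrac12(\beta|\beta)+\tfrac12\sum_{m>0}r_{-m}r_m .$$

By Lemma 1 and the triangle inequality, $-(\beta|\beta)\le\frac12N^2$. Hence
$$Z\ge0.\tag{8}$$

**Proposition 2.** *There is an operator $R$ on $F$, lowering $N$ by $2$, such that every $v\in V_p$ killed by $J(\hat{\mathfrak n}_+)$ satisfies*
$$PQv=\Big(pN+D+Z+\oint Xr+R\Big)Pv .$$

*Proof.* A nonzero product of creation operators cannot preserve both energy and weight. So terms of $Q$ made only of such operators vanish. In the same way,
$$\oint\langle c,yc\rangle=0\qquad\text{for }y\in\mathfrak h\oplus\hat{\mathfrak n}_+.\tag{9}$$
Also $\langle c,c\rangle=\langle a,a\rangle=0$, by anticommutativity.

**Step 1: eliminating the currents.** Put $q(y)=\oint\langle c,y\psi\rangle$. The $B$-term of $Q$ is $\sum q(y')B(y)$, summed over dual bases of $\mathfrak g^\natural[z^{\pm1}]$ for the form $\oint(\cdot|\cdot)$. We have
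$$PB(y)v=\begin{cases}0,&y\in\hat{\mathfrak n}_-,\\ \lambda(y)Pv,&y\in\mathfrak h,\\ -j(y)Pv,&y\in\hat{\mathfrak n}_+.\end{cases}$$
Let $\{y_\mu\}$ be a homogeneous basis of $\hat{\mathfrak n}_+$, and $\{y^\mu\}$ the dual basis of $\hat{\mathfrak n}_-$. View $\lambda$ as an element of $\mathfrak h$. Then $PQv=(\oint Xr+Q')Pv$, where
$$Q'=\oint\big\langle c,(p+(k+1)z\partial_z+\lambda)a\big\rangle-\sum_\mu q(y^\mu)j(y_\mu)+\tfrac13\oint\omega(c,\psi,\psi,\psi).\tag{10}$$
We put $Q'$ in normal order by Wick's theorem and compare it with $Z$.

**Step 2: the quartic terms.** In this step all products are normally ordered, so all components of $c$ and $a$ anticommute. Thus $\omega$ is symmetric in such arguments, and (3) gives
$$\begin{aligned}T(c,c,c,a)&=\omega(c,c,c,a),\\ T(c,c,a,a)&=\omega(c,c,a,a)-r^2,\\ T(c,a,c,a)&=\omega(c,c,a,a)+\tfrac12r^2.\end{aligned}$$
The factors in the middle term of (10) are
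$$q(y^\mu)=\oint\big(\langle c,y^\mu c\rangle+\langle c,y^\mu a\rangle\big),\qquad j(y_\mu)=\oint\big(\langle c,y_\mu a\rangle+\tfrac12\langle a,y_\mu a\rangle\big).$$
A product of two such bilinears, summed over dual bases of the whole loop algebra, gives $\oint T$. By (9), the sums containing $\langle c,y^\mu c\rangle$ may be extended to the whole loop algebra. By symmetry, $\sum_\mu\oint\langle c,y^\mu a\rangle\oint\langle c,y_\mu a\rangle$ is half of the full sum, minus half of its Cartan part $(\beta|\beta)$.

The terms of type $ccca$ in $Q'$ therefore add up to
$$-\oint T(c,c,c,a)+\oint\omega(c,c,c,a)=0.$$
The terms of type $ccaa$ add up to
$$-\tfrac12\oint T(c,c,a,a)-\tfrac12\oint T(c,a,c,a)+\tfrac12(\beta|\beta)+\oint\omega(c,c,a,a)=\tfrac14\oint r^2+\tfrac12(\beta|\beta).$$
This is exactly the quartic part of $Z$. Let $R$ be the sum of the terms of type $caaa$. Then $Q'-Z-R$ has only terms of type $ca$, so it is a one-body operator.

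**Step 3: one particle.** It remains to evaluate $Q'-Z$ on $uz^{-n}\in E_-$ with $u\in U_\eta$. We record the action of each term on $u$. Let $\pi$ be the projection of $U$ onto $U_+$. Let $\{v_i\}$ and $\{v^i\}$ be dual bases of $U_+$ and $U_-$.

The first term of (10) gives $p-(k+1)n+(\lambda|\eta)$.

The second term acts as $-\sum_\mu y^\mu\Pi y_\mu$. With root vectors normalized by $(e_\gamma|e_{-\gamma})=1$, it gives
$$-\sum_{\gamma>0}e_{-\gamma}e_\gamma-n\sum_st_s^2+\sum_st_s\pi t_s .$$
The first two sums run over the $y_\mu$ of degree at most $n$ in $z$. The last removes the terms that land in $U_+$. This also holds for $n=0$, since only $\mathfrak n_+$ can move $U_-$ into $U_+$. On $U_\eta$ we have $\sum_s t_s^2=(\eta|\eta+2\rho)+2\sum_{\gamma>0} e_{-\gamma}e_\gamma$. So by Lemma 1 the first two sums equal
$$\tfrac{d-2}4+(\rho|\eta)+\tfrac{d-1}2\,n .$$

The third term of (10) contributes through its three equal contractions. The nonzero modes contract to symmetric tensors, which $\omega$ kills. The zero modes give the operator $C$ defined by
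$$\langle u',Cu\rangle=\sum_i\omega(u',u,v^i,v_i).$$
On the other hand, $\sum_s\langle u',t_s\pi t_su\rangle=\sum_iT(u',v_i,v^i,u)$. So (3) gives
$$\sum_st_s\pi t_s=-C+\tfrac12(1-\pi)-\tfrac d4 .$$

Add these contributions and use $K=-k-2+\frac d2$. We find that $Q'$ acts by
$$p+Kn+(\lambda+\rho|\eta)+\tfrac12(n-\pi).$$
On one particle, $\frac14N^2+\frac12(\beta|\beta)=0$ and $\sum_{m>0}r_{-m}r_m=n-\pi$. Thus $Z$ acts by $\frac12(n-\pi)$, and $Q'-Z-R=pN+D$. ∎

## 6. Irreducibility

**Proposition 3.** *If (1) holds and $|\operatorname{Re}p|<|\tau|$, then $V_p$ is irreducible.*

*Proof.* Since $\tau\ne0$, we have $\eta_*\neq 0$ and $U_0=0$. Condition (1) gives $(\lambda+\rho)(\theta_i^\vee)<l_i+h_i^\vee$. Therefore
$$0<-(\lambda+\rho|\gamma)<K\qquad\text{for every positive root }\gamma.\tag{11}$$

We may assume $\tau<0$. For $psl(2|2)$ this follows from (11). In the other cases we can change $h_0$ so as to reverse $\eta_*$, keeping $\lambda$ and the positive roots fixed. The space $F$ is also the Fock space for the new $E_+$, with vacuum line $\psi(U_{-\eta_*})1$. So the module $V_p$ is unchanged up to parity.

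By (T1) and (11), every weight $\eta$ of $U_+$ now satisfies
$$|\tau|\le-(\lambda+\rho|\eta)\le K-|\tau| .$$
Hence every eigenvalue of $D$ on $E_-$ is at least $|\tau|$. That is, $D\ge|\tau|N$.

Let $v\neq0$ be singular. Then $Qv=0$, and $Pv\ne0$ by (7). Let $w$ be the nonzero component of $Pv$ with the largest particle number, say $n$. Proposition 2 gives
$$\Big(pN+D+Z+\oint Xr\Big)w=0 .$$
The operator $\oint Xr=\sum_{m\neq0}x_mr_{-m}$ is skew-Hermitian. Take the real part of the inner product with $w$ and use (8):
$$(\operatorname{Re}p+|\tau|)\,n\,\|w\|^2\le0 .$$
So $n=0$, and $Pv=g\otimes1$ for some $g\in\mathcal H$. By (7), $v=g\otimes v_\lambda\otimes1$. For $0\ne u\in U_+$, formula (4) gives
$$0=\Gamma(u)v=\sum_{m>0}x_mg\otimes v_\lambda\otimes\psi(uz^{-m})1 .$$
Thus $x_mg=0$ for all $m>0$, and $v\in\mathbb C\Omega$.

Every nonzero submodule contains a nonzero singular vector: take its lowest energy, and then its largest $h_0$-weight. So every nonzero submodule of $V_p$ contains $\Omega$, and the same holds for $V_{-\bar p}$.

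Suppose $\mathcal M\subset V_p$ is a nonzero proper submodule. By (6), $\mathcal M^\perp$ is a nonzero submodule of $V_{-\bar p}$. Both contain $\Omega$, which is impossible. ∎

## 7. Proof of the theorem

### Part (b)

If a highest weight module is unitary, then so is its irreducible quotient, which is isomorphic to the orthogonal complement of the maximal submodule.

**The range $\ell\ge\ell(0)$.** By (5), $\ell=\ell(p)$ for some imaginary $p$. By (6), $V_p$ is unitary. So is the submodule generated by $\Omega$, and hence so is $L(\nu,\ell)$. If $\tau=0$, the proof is complete. Assume from now on that $\tau\ne0$.

**The range $A(k,\nu)<\ell\le\ell(0)$.** Here $\ell=\ell(p)$ with $p$ real and $|p|<|\tau|$. By Proposition 3,
$$V_p\cong L(\nu,\ell(p))\cong V_{-p}.$$
Let $S_p:V_p\to V_{-p}$ be the unique homomorphism fixing $\Omega$. It is invertible and preserves energy and weight, and $S_0=1$.

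By (6), $S_p^*$ is also a homomorphism $V_p\to V_{-p}$. It fixes $\Omega$, because $\Omega$ spans its weight space at energy $0$. Hence $S_p^*=S_p$.

On each energy space, $S_p$ depends continuously on $p$. To see this, choose monomials $Y^i$ in the modes such that the $Y^i_p\Omega$ form a basis at a given value of $p$. These vectors are polynomial in $p$, so they remain a basis nearby, and $S_pY^i_p\Omega=Y^i_{-p}\Omega$.

A continuous family of invertible Hermitian matrices on an interval has constant signature. So $S_p$ is positive definite for $|p|<|\tau|$. By (6), the inner product $(S_pv,v')$ makes $V_p\cong L(\nu,\ell)$ unitary.

**The endpoint $\ell=A(k,\nu)$.** For polynomials $Y,Y'$ in the modes, put
$$H_p(Y,Y')=\big(\Omega,(Y^\dagger Y')_p\Omega\big).$$
This is polynomial in $p$. For real $p$ with $|p|<|\tau|$ it equals $(S_pY_p\Omega,Y'_p\Omega)$. So $H_p$ is still Hermitian and positive semidefinite at $p=|\tau|$.

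There it depends on $Y'$ only through $Y'_p\Omega$, and by symmetry on $Y$ only through $Y_p\Omega$. It therefore defines a nonzero invariant semidefinite form on the submodule generated by $\Omega$. The quotient by its radical is a unitary highest weight module of weight $(\nu,A(k,\nu))$. This proves (b).

### Part (a)

Let $L(\nu,\ell)$ be unitary, with highest weight vector $v$ of norm $1$. Then $\ell$ is real. The currents $J$ generate from $v$ a unitary highest weight module over the affine algebra, so $\nu\in P_k^+$.

Choose $u\in U_{\eta_*}$ with $\langle u,\bar u\rangle=1$, and with $u=\bar u$ if $\eta_*=0$. We claim that
$$\|G(\bar u)v\|^2=\begin{cases}K\,(\ell-A(k,\nu)),&\eta_*=0,\\ 2K\,(\ell-A(k,\nu)),&\eta_*\ne0.\end{cases}\tag{12}$$
Choose $p$ with $\ell(p)=\ell$. The module $V_p$ is defined whether or not (1) holds, and $L(\nu,\ell)$ is a quotient of the submodule generated by $\Omega$. So it suffices to compute $G(u)G(\bar u)\Omega=-2\,\Gamma(u)\Gamma(\bar u)\Omega$.

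**Case $\eta_*=0$.** Consider the $B$-term and the cubic term of $\Gamma(u)$. They are odd, have energy $0$ and weight $0$, and contain only fermions orthogonal to $u$. So they kill $\Omega$ and anticommute with $\psi(u)$. The $X$-term kills both $\Omega$ and $\psi(u)\Omega$.

Thus $\Gamma(u)$ acts as $p\,\psi(u)$ on these two vectors, and $\Gamma(u)^2\Omega=\frac12p^2\Omega$. By (5), this gives (12).

**Case $\eta_*\ne0$.** Let $u'\in U_{-\eta_*}$ and $w=\psi(u')\Omega$. By the minimality of $\eta_*$, we have $J(\hat{\mathfrak n}_+)w=0$ and $\Gamma(E_+)w\subset\mathbb C\Omega$. The second fact gives $\psi(u)Qw=\Gamma(u)w$. Proposition 2 gives $PQw=(p-\tau)Pw$. Hence
$$\Gamma(u)\psi(u')\Omega=(p-\tau)\langle u,u'\rangle\,\Omega\qquad\text{for all }u'\in U_{-\eta_*}.\tag{13}$$

The vector $\Gamma(\bar u)\Omega$ is odd, of energy $0$ and weight $\nu-\eta_*$. By minimality again, it equals $\psi(u'')\Omega$ for some $u''\in U_{-\eta_*}$. Since the $t_s$ and $\omega$ are skew, (4) gives
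$$\{\Gamma(u),\psi(\bar u)\}+\{\Gamma(\bar u),\psi(u)\}=2p .$$
Apply this to $\Omega$ and use (13) with $u'=\bar u$. We get $\langle u,u''\rangle=p+\tau$. Now (13) with $u'=u''$ gives $\Gamma(u)\Gamma(\bar u)\Omega=(p^2-\tau^2)\Omega$. By (5), this proves (12).

It follows from (12) that $\ell\ge A(k,\nu)$.

Finally, suppose that $\nu$ is Ramond extremal. By (T2), its label at some marked root $\alpha$ is $0$. Then $J(f_\alpha)v$ has norm $0$, so it vanishes. By (T3), $\bar u=f_\alpha\varphi$ for some $\varphi\in E_+$. Therefore
$$G(\bar u)v=[J(f_\alpha),G(\varphi)]v=0,$$
and (12) gives $\ell=A(k,\nu)$. ∎

**Remark.** Suppose that (1) holds, $\tau\ne0$ and $\ell>A(k,\nu)$. The proof shows that $L(\nu,\ell)$ is the whole free field module $\mathcal H\otimes I_\lambda\otimes F$. Its character is therefore the product of the characters of the three factors.
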